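\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\const}{\text{const}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bLa}{\boldsymbol{\Lambda}}

\begin{document}

\title{Chaotic motions of two bodies of arbitrary masses\\ on the Lobachevsky plane and on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, whatever the masses, the gravitational two-body problem on
$L^2$ and on $S^2$ has Smale horseshoes and no additional real-analytic
integral. On $L^2$ the horseshoes exist for every momentum of hyperbolic
type, and on $S^2$ for every sufficiently large momentum. The restricted
problem is chaotic on both surfaces for every nonzero velocity of the
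attracting center. Previously chaos had been proved only on the sphere, for
a small mass ratio and a fast center.
\end{abstract}

\section{Problem statement}

Two point masses $m_1$, $m_2$ move on the unit sphere $S^2$ or on the
Lobachevsky plane $L^2$ of curvature $-1$. Let $r$ be the distance between
them. Put $s=\sin r$, $c=\cos r$ on $S^2$ and $s=\sinh r$, $c=\cosh r$ on
$L^2$. The Newtonian potential is proportional to $-c/s$. It gives the first
and the second body the accelerations $\alpha\gamma/s^2$ and
$\beta\gamma/s^2$, where
$$
\alpha=\frac{m_2}{m_1+m_2},\qquad \beta=1-\alpha .
$$
Unless stated otherwise, the unit of time is such that $\gamma=1$.

{\bf Reduced equations.} Orient the segment joining the bodies from the
first to the second. Let $v_i$ and $u_i$ be the components of the velocity
of the $i$th body along the segment and normal to it. The normal velocity of
the segment is the Jacobi field with end values $u_1$, $u_2$, and its
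derivatives at the ends are the angular velocities $\Omega_1$, $\Omega_2$ of
the segment there. Hence
\begin{equation}
\label{eq}
\begin{gathered}
\dot r=v_2-v_1,\qquad \dot u_i=-\Omega_iv_i,\qquad
\Omega_1=\frac{u_2-cu_1}{s},\qquad \Omega_2=\frac{cu_2-u_1}{s},\\
\dot v_1=\Omega_1u_1+\frac{\alpha\gamma}{s^2},\qquad
\dot v_2=\Omega_2u_2-\frac{\beta\gamma}{s^2}.
\end{gathered}
\end{equation}
This is a form of the known reduction by isometries (see Borisov et al.\
2004, 2018; Shchepetilov 2006). Introduce
$$
V=\beta v_1+\alpha v_2,\quad P=u_1^2+u_2^2-2cu_1u_2,\quad
Q=c(u_1^2+u_2^2)-2u_1u_2 .
$$
Differentiation gives
\begin{gather}
\label{rad}
\ddot r=\frac Qs-\frac\gamma{s^2},\qquad \dot P=-2\dot r\,\frac Qs,\\
\label{vir}
s\ddot r+c\dot r^2=c(\dot r^2+P)+2(c^2-1)u_1u_2-\frac\gamma s .
\end{gather}
The left side of (\ref{vir}) is the second derivative of $\cosh r$ on $L^2$
and of $-\cos r$ on $S^2$. There are two integrals,
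\begin{equation}
\label{int}
h=\frac12(\dot r^2+P)-\gamma\frac cs,\qquad
C=V^2+\beta u_1^2+\alpha u_2^2-\alpha\beta P .
\end{equation}
The total energy is $(m_1+m_2)(C/2+\alpha\beta h)$, and $(m_1+m_2)^2C$ is the
invariant square of the total momentum. We call $h$ the energy and assume
$C=w^2$ with $w>0$. On $S^2$ this means that the momentum is nonzero, and on
$L^2$ that it is of hyperbolic type. On the manifold $C=w^2$ the system is
Hamiltonian with two degrees of freedom. By a level we mean a common level
set of $C$ and $h$. Away from equilibria it is a three-dimensional manifold.

{\bf Restricted two-body problem.} We allow all $\alpha\in[0,1]$. For
$\alpha=0$ the first body runs along a geodesic with velocity $w$, and $h$ is
the Jacobi integral up to a constant. This is the restricted problem of
Borisov and Mamaev (2005). Their computed Poincar\'e maps on $S^2$ show a
stochastic layer that widens as the energy grows with $w$ fixed.

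{\bf Integrability.} The absence of an additional {\it meromorphic} integral
of the complexified equations was proved by Ziglin (2001) and by Maciejewski
and Przybylska (2003) for the restricted problem, and by Shchepetilov (2006)
for the full one. These results do not exclude real-analytic integrals and
do not give chaotic real motions. Jackman (2020) constructed invariant tori
and suggested separatrix splitting as a source of chaos.

The closest work is that of Bolotin (2025). He proved chaos and
real-analytic nonintegrability on $S^2$ when $\alpha$ is small, $w$ is large
and $h/w^2$ is bounded. He also pointed out that his theorem has no analogue
on $L^2$, where the corresponding orbits escape. Below we find a different
source of chaos on $L^2$, which works for all $\alpha$ and all $w$. On $S^2$
we remove the restriction on the masses and, in the restricted problem, the
restriction on $w$. The results are stated at the ends of Sections 4, 6
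and~7.

{\bf A criterion of chaos.} We use topological horseshoes (Kennedy and Yorke
2001; Papini and Zanolin 2004). Take finitely many disjoint compact sets $K_i$
on a surface transversal to the flow in a level. In each of them mark two
disjoint closed subsets, the {\it sides}. A path {\it crosses} $K_i$ if it
lies in $K_i$ and joins the sides; we assume that such paths exist. Let the
first return map $f$ of $\bigcup K_i$ be defined, with continuous return time,
on a compact subset $X$. Call $K_j$ a {\it successor} of $K_i$ if every path
crossing $K_i$ has a subpath in $X$ whose image crosses $K_j$.

Suppose that each $K_i$ has at least two successors. Nested subpaths realize
every finite chain of successors by an orbit in $X$, and compactness extends
this to two-sided chains. So $f$ has topological entropy at least $\ln2$ on a
compact invariant set, and its suspension has positive entropy. By a theorem
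of Katok (1980; for continuous time see Lian and Young 2012), a smooth
three-dimensional flow with positive entropy on a compact invariant set free
of equilibria has a {\it horseshoe}: a compact hyperbolic set containing a
periodic orbit with a transversal homoclinic orbit. Collisions do not belong
to our phase space, so the horseshoe stays away from them.

Two elementary facts will be used in checking the criterion.

\noindent 1$^\circ$ If the points from which orbits immediately leave a
closed region form a closed set, then having a finite exit time is an open
condition, and the exit time is continuous (Wa\.zewski 1947). It suffices to
check this near the orbits considered, and the energy may be counted among
the variables.

\noindent 2$^\circ$ Let a path lie in a union of three closed sets and go
from the first to the second, these two being disjoint. Then some subpath
joins them within the third.

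\section{Motion at large distances on the Lobachevsky plane}

In Sections 2--4 the surface is $L^2$, and $\alpha$, $w$ are fixed. Write
$u=(u_1,u_2)$. On the invariant set $u=0$ both bodies move along one geodesic,
and they can separate indefinitely only if $h\geqslant-1$. We work near this
escape energy and put $h=-1-\eps/2$, $\eps\geqslant0$. Then
\begin{gather}
\label{en}
\dot r^2+P=W(r)-\eps,\qquad W(r)=\frac4{e^{2r}-1},\\
\label{PQ}
\begin{gathered}
P=(u_2-e^ru_1)(u_2-e^{-r}u_1),\\
Q=P+(c-1)(u_1+u_2)^2\geqslant(c-1)(u_1^2+u_2^2),
\end{gathered}\\
\label{conv}
\frac{d^2}{dt^2}\cosh r=\frac{e^{-2r}}s+2s^2u_1u_2-\eps c .
\end{gather}
The equations admit the reflection $u\to-u$, the time reversal
$(v_1,v_2,t)\to(-v_1,-v_2,-t)$, and the renumbering
$$
(u_1,u_2,v_1,v_2,\alpha)\to(u_2,u_1,-v_2,-v_1,\beta).
$$
All constants below are chosen to serve for $\alpha$ and $\beta$ at once.

The motions we seek look as follows. The bodies travel one behind the other,
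far apart. The rear one catches up and overtakes on the left or on the right,
and then they draw apart again. The use of long, nearly parabolic excursions
to produce symbolic dynamics goes back to Sitnikov and Alekseev (see Moser
1973). We begin with the excursions.

Put $\|u\|=\max(|u_1|,|u_2|)$ and
$$
\nu=w/100,\qquad \lambda=w/4,\qquad \rho=e^{-2R},
$$
where $R$ is large and $\eps\leqslant e^{-2R}$. In the level, define
$$
\begin{aligned}
Z_\pm&=\{r\geqslant R-1,\ \|u\|\leqslant\nu,\ |\dot r|\leqslant\nu,\ \pm V>0\},\\
N_\pm&=Z_\pm\cap\{r\geqslant R,\ \|u\|\leqslant\rho\}.
\end{aligned}
$$
In $Z_\pm$ we have $|P|\leqslant2\nu^2$ by (\ref{en}), so (\ref{int}) gives
$|V\mp w|\leqslant\nu$ and $|v_i\mp w|\leqslant2\nu$. Also
$(c-1)/s\geqslant1/2$ and $(c+1)/s\leqslant2$, and
\begin{equation}
\label{bnd}
|P|\leqslant2e^r\|u\|^2,\qquad Q/s\leqslant4\|u\|^2 .
\end{equation}
It follows from (\ref{eq}) that in $Z_+$
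\begin{equation}
\label{cone}
\frac{d|u_1|}{dt}\geqslant\lambda|u_1|\ \text{ if }|u_1|\geqslant|u_2|,\qquad
\frac{d|u_2|}{dt}\leqslant-\lambda|u_2|\ \text{ if }|u_2|\geqslant|u_1|.
\end{equation}
In $Z_-$ the indices are interchanged. Thus on an orbit segment in $Z_+$ with
$u\ne0$, the norm $\|u\|=|u_2|$ decreases exponentially up to some moment
$t_*\in[0,\infty]$, and $\|u\|=|u_1|$ grows exponentially afterwards.

Call a triple $(r,u_1,u_2)$ {\it admissible} if
\begin{equation}
\label{adm}
r\geqslant R,\qquad u_2>0,\qquad \|u\|\leqslant\rho,\qquad
\rho\|u\|e^{3r}\leqslant1 .
\end{equation}
Then $|P|\leqslant2e^{-2r}<W/2$. Let $Y$ be a compact set of admissible
triples. For small $\eps$, over each triple of $Y$ lies exactly one point of
$N_+$ with $\dot r>0$. We follow the orbits of these points while they stay
in $N_+$.

{\bf Exits.} By (\ref{cone}), $\int\|u\|^2dt\leqslant\rho^2/\lambda$. By
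(\ref{rad}) and (\ref{bnd}), $P$ changes by at most
$8\nu\rho^2/\lambda<\rho^2$. Hence $\dot r^2\leqslant2W(R)+\rho^2$, and the
face $|\dot r|=\nu$ is never reached. The field points inwards on
$|u_2|=\rho$ and outwards on $|u_1|=\rho$. On $r=R$ we have
$|P|\leqslant2e^{-3R}$, so $\dot r\ne0$. The exit set therefore consists of
the three closed faces
\begin{equation}
\label{faces}
u_1=-\rho;\qquad u_1=\rho;\qquad r=R,\ \dot r<0 .
\end{equation}

If an orbit never leaves, then $\|u\|\leqslant\rho e^{-\lambda t}$ and
$r\leqslant r(0)+\nu t$, so $P\to0$ and $Q/s\to0$. For $\eps>0$ this is
impossible: (\ref{en}) would make $r$ bounded, and then (\ref{rad}) would give
$\ddot r\leqslant-\const<0$ for all large $t$.

{\bf The case $\eps=0$.} Suppose that $\dot r\geqslant0$ on $[0,t]$, and let
$t'=\min(t,t_*)$. The norm $\|u(t')\|$ is at most $\|u(0)\|e^{-\lambda t'}$ and
also at most $\rho e^{-\lambda(t-t')}$. Since $P$ does not increase on $[0,t]$
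and $\lambda>3\nu$,
$$
P(t)\leqslant P(t')\leqslant2e^{r(0)+\nu t}\rho\|u(0)\|e^{-\lambda t}
\leqslant2e^{-2r(0)-2\nu t}<W(r(t)).
$$
So $\dot r$ stays positive.

Let $u_1(0)\leqslant0$. While $u_2>0$ we have
$\dot u_1=v_1(cu_1-u_2)/s<\lambda u_1$, and once $|u_1|\geqslant|u_2|$ we can
use (\ref{cone}). The orbit leaves through $u_1=-\rho$.

Let $u_1\geqslant e^{-r}u_2$ at $t=0$. If $u_1\geqslant u_2$, the orbit leaves
through $u_1=\rho$ by (\ref{cone}). Otherwise $P(0)\leqslant0$, and $P$
strictly decreases. Then $u_1u_2$ remains positive and $P$ does not tend to
zero, so the orbit again leaves through $u_1=\rho$.

By compactness these two conclusions persist for small $\eps$. We have shown
that

\medskip\noindent
{\it for small $\eps>0$ every orbit starting in $N_+$ over $Y$ with $\dot r>0$
leaves $N_+$ through the faces (\ref{faces}), and the exit point is continuous.
If initially $u_1\leqslant0$ (respectively $u_1\geqslant e^{-r}u_2$), it leaves
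through $u_1=-\rho$ (respectively $u_1=\rho$), with $\dot r>0$ all the way.}

\section{Overtaking at the escape energy}

Let $\eps=0$ until the end of this section. Consider the wedge
$$
D=\{u_1\geqslant0,\ u_2\geqslant e^ru_1,\ u\ne0\}
$$
with the disjoint faces $A=\{u_1=0\}$ and $B=\{u_2=e^ru_1\}$. In $D$
$$
0\leqslant P\leqslant W,\qquad \dot r^2\leqslant W,\qquad
s\Omega_1=\sqrt{P+s^2u_1^2}>0,
$$
and by (\ref{conv}) the function $\cosh r$ is strictly convex in time.

On $B$ we have $P=0$ and $\dot r\ne0$. By (\ref{rad}), orbits enter $D$ there
if $\dot r<0$ and leave if $\dot r>0$. On $A$ they enter if $v_1<0$ and leave
if $v_1>0$. If $u_1=v_1=0$, then $\alpha>0$ because $w>0$. In this case
$\ddot u_1=-\alpha\Omega_1/s^2<0$, and the orbit also leaves. So the exit set
is closed.

We study the orbits that start in the rectangle
\begin{equation}
\label{K}
K=\{r=R,\ \dot r<0,\ V<0,\ \eta\leqslant u_2\leqslant\rho,\
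0\leqslant u_1\leqslant e^{-R}u_2\}\subset D\cap N_-
\end{equation}
with sides $u_2=\eta$ and $u_2=\rho$. The number $\eta>0$ is chosen below.

These orbits have no collisions while in $D$. Indeed, $P>0$ for small $t>0$.
Since $Q\geqslant P$, equation (\ref{rad}) shows that $P\tanh^2(r/2)$ does not
decrease while $\dot r<0$, whereas $W\tanh^2(r/2)\to0$ as $r\to0$. By
(\ref{conv}), an orbit that has not left $D$ earlier passes a single
pericenter, after which $r$ increases.

{\bf The side $u_2=\rho$.} Put $T_0=\lambda^{-1}\ln(\nu/\rho)=O(R)$. As long as
$t\leqslant T_0$ and the orbit is in $D$, the bound $\dot r^2\leqslant W$ gives
$|r-R|\leqslant1$. As long as also $u_2\leqslant\nu$, the orbit is in $Z_-$.
There $v_1<0$, so it cannot leave through $A$, and
$\lambda u_2\leqslant\dot u_2\leqslant4wu_2$.

If it did not leave through $B$ first, $u_2$ would reach $\nu$ at a time
$t_1\leqslant T_0$. Then (\ref{rad}) and (\ref{PQ}) would give
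$$
2\sqrt{W(R-1)}\geqslant\dot r(t_1)-\dot r(0)\geqslant
\frac{\nu^2-\rho^2}{16w}-\frac{T_0}{\sinh^2(R-1)},
$$
which is false for large $R$. So this side leaves $D$ through $B$. We now
fix~$R$.

{\bf The side $u_2=\eta$.} Let $\vartheta\in(0,\pi)$ be the polar angle of the
vector $(v_1,u_1)$ in the interior of $D$. By (\ref{eq}),
$$
\dot\vartheta=-\Omega_1-\frac{\alpha u_1}{s^2(u_1^2+v_1^2)}
\leqslant-\frac{\sqrt P}s .
$$
Therefore on every orbit segment in $D$
\begin{equation}
\label{angle}
\int\frac{\sqrt P}{s}\,dt\leqslant\pi .
\end{equation}

Suppose that there are orbits with $u_2(0)=\eta\to0$ that do not leave through
$A$. They stay in $D$ at least up to their pericenters. The pericenter
distances $r_0$ tend to zero, because the limit orbit $u=0$,
$\dot r=-\sqrt W$ ends in a collision.

In $D$ we have $u_1^2\leqslant(\beta u_1+\alpha u_2)^2\leqslant w^2$ and
$(u_2-e^ru_1)^2\leqslant P\leqslant2/r$. So $Q=P+O(r)$ for $r\leqslant1$. Count
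time from the pericenter and put $r=r_0x$, $t=r_0^{3/2}\tau$. Equations
(\ref{rad}) and (\ref{en}) become
$$
x''=\frac1{x^2}-\frac{x'^2}x+O(r_0),\qquad x(0)=1,\quad x'(0)=0 .
$$
On bounded intervals of $\tau$ the solution tends to that of the plane Kepler
parabola, $x'^2=2/x-2/x^2$, and $r_0P\to2/x^2>0$. In particular, the orbits do
not reach $B$ on such intervals. The integral (\ref{angle}) tends to
$\int\sqrt2\,x^{-2}d\tau$, the increment of the true anomaly. On a long interval
this is close to $2\pi$, a contradiction. So we can fix $\eta$ such that the
side $u_2=\eta$ leaves $D$ through $A$.

{\bf Orbits that never leave.} On such an orbit $\cosh r$ eventually grows at
least linearly. So $r\to\infty$, $\dot r\to0$, $P\to0$ and
$\int s^{-2}dt<\infty$. Integrating the first equation (\ref{rad}) and using
(\ref{PQ}), we get $\int\|u\|^2dt<\infty$. By (\ref{int}) the $v_i$ are bounded,
so $\|\dot u\|\leqslant\const\,\|u\|$. Hence $u\to0$ and $V^2\to w^2$.

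The orbit cannot end in $Z_-$, where $u_2$ would grow. So it ends in $Z_+$,
where $\|u\|e^{3r}$ decays exponentially. It thus enters the open set $U$ on
which $\dot r>0$, $V>0$ and the inequalities (\ref{adm}) are strict. By
convexity and (\ref{cone}), any orbit that has entered $D\cap U$ remains in $U$
as long as it remains in $D$.

Since $K$ is compact, there is a time $T$ by which every orbit from $K$ has
left $D$ or entered $U$, and every orbit from the two sides has left $D$. Fix
$R'>R+T\sqrt{W(R)}$ and put $D'=D\cap\{r\leqslant R'\}$. An orbit that reaches
$r=R'$ within $D$ does so after the time $T$, hence at a point of $U$.

For small $\eps>0$, define $K$ and $D'$ by the same inequalities. The function
$\cosh r$ is still strictly convex in $D'$, and the exit set is still closed.
By continuity and compactness,

\medskip\noindent
{\it for small $\eps\geqslant0$ every orbit from $K$ leaves $D'$, and the exit
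point is continuous. The two sides of $K$ leave through $A$ and $B$. The exit
points with $r=R'$ have $\dot r>0$, $V>0$ and lie over a fixed compact set of
admissible triples.}

\section{Chaotic motions on the Lobachevsky plane}

Let $\eps>0$ be small. Reflection and renumbering produce from $K=K_2^+$ four
disjoint rectangles in the section $r=R$, $\dot r<0$:
$$
\begin{aligned}
K_2^\sigma&=\{V<0,\ \eta\leqslant\sigma u_2\leqslant\rho,\
0\leqslant\sigma u_1\leqslant e^{-R}\sigma u_2\},\\
K_1^\sigma&=\{V>0,\ \eta\leqslant\sigma u_1\leqslant\rho,\
0\leqslant\sigma u_2\leqslant e^{-R}\sigma u_1\},\qquad\sigma=\pm1 .
\end{aligned}
$$

Take a path crossing $K$. By Section 3, its exit points from $D'$ form a path
from $A$ to $B$. Some subpath joins $A$ to $B$ within $r=R'$. This subpath lies
in $N_+$, and at its ends $u_1=0$ and $u_1=e^{-r}u_2$. By Section 2, its exit
points from $N_+$ form a path from the face $u_1=-\rho$ to the face $u_1=\rho$.
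A part of that path joins these faces within $r=R$, $\dot r<0$. For each
$\sigma$ it contains an arc on which $\sigma u_1$ stays in $[\eta,\rho]$ and
runs from one end of this interval to the other.

This arc lies in $K_1^\sigma$. Indeed, suppose that
$0\leqslant\sigma u_2\leqslant e^{-R}\sigma u_1$ fails at one of its points.
Apply the time reversal and the renumbering, and also the reflection if
$\sigma=-1$. This preserves $N_+$. It takes our point to one with $\dot r>0$
over the admissible set
$\{r=R,\ \eta\leqslant u_2\leqslant\rho,\ |u_1|\leqslant\rho\}$, where now
$u_1<0$ or $u_1>e^{-R}u_2$. By Section 2, the original orbit had $\dot r<0$
during its whole stay in $N_+$. But this stay included a point with $r=R'$ and
$\dot r>0$.

The points of $K$ that leave $D'$ at $r=R'$ and then leave $N_+$ in
$K_1^+\cup K_1^-$ form a compact set. On it the map just described is the first
return map, with continuous return time. By symmetry, each $K_2^\sigma$ has the
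successors $K_1^\pm$, and each $K_1^\sigma$ has the successors $K_2^\pm$. Recall
also that $\Omega_1>0$ in $D$. The criterion of Section 1 gives the first main
result.

\medskip\noindent
{\it For every $\alpha\in[0,1]$ and every $w>0$ there is $\eps_0>0$ such that,
on each level of the two-body problem on $L^2$ with $C=w^2$ and
$-1-\eps_0<h<-1$,}

\noindent 1$^\circ$ {\it there is a horseshoe free of collisions;}

\noindent 2$^\circ$ {\it every two-sided sequence of signs $\sigma_j$ is
realized by a motion in which $r$ stays between two positive constants, the
bodies overtake each other in turn, and during the $j$th visit to the region
$r<R$ the segment joining them rotates in the direction $\sigma_j$.}

\section{Nodal variables and resonances on the sphere}

On $S^2$ we use chains of nearly free arcs joined by close encounters. These
are Poincar\'e's solutions of the second species, used by Bolotin and MacKay
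(2000) and applied to this problem by Bolotin (2025). Their theorem treats a
fixed finite set of arcs for a Lagrangian quadratic in the velocities. The
reduced system with $\alpha>0$ is not given in that form, and our arcs contain
unboundedly many revolutions. We therefore estimate the motion directly.

Number the bodies so that $\alpha\leqslant1/2$, fix $w_0>0$, and assume
\begin{equation}
\label{range}
w\geqslant w_0,\qquad 2\alpha h\leqslant w^2\leqslant2h .
\end{equation}
Put $k=\sqrt{2h}/w$ and $\delta=1/(w\sqrt{2h})$. Change the unit of time so that
$C=1$. The energy becomes $k^2/2$, and
$$
\gamma=k\delta\leqslant w_0^{-2},\qquad k\geqslant1,\qquad
\alpha k^2\leqslant1,\qquad \alpha k\leqslant1/\sqrt2 .
$$
Large $h$ means small $\delta$. Below, ``const'' and $O(\cdot)$ involve only
absolute positive constants. The symbol $o(1)$ refers to $\delta\to0$,
uniformly in $\alpha$ and $k$. For instance, $\delta\ln(k/\delta)=o(1)$.

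{\bf Nodal variables.} Let $\bq_i\in\mathbb R^3$ be the unit position vectors,
and put
$$
\bL_i=\bq_i\times\dot\bq_i,\qquad \bn=\beta\bL_1+\alpha\bL_2,\qquad
\bLa=\bL_2-\bL_1 .
$$
Then $\bn$ is a constant unit vector, $\bL_1=\bn-\alpha\bLa$,
$\bL_2=\bn+\beta\bLa$, and
\begin{equation}
\label{La}
\dot\bLa=-\gamma\,\frac{\bq_1\times\bq_2}{s^3},\qquad
|\bLa|^2=\dot r^2+P=k^2+2\gamma\frac cs .
\end{equation}
Write $\bL_i=\omega_i\bn_i$ with $\omega_i=|\bL_i|$. Let $\psi$ be the angle
between $\bn$ and $\bLa$, and $\iota$ the angle between $\bn_1$ and $\bn_2$. The
osculating great circles meet at the nodes $\pm\be$, where $\be$ is the unit
vector along $\bL_1\times\bL_2=\bn\times\bLa$. In particular,
$\omega_1\omega_2\sin\iota=|\bLa|\sin\psi$. As in Jacobi's elimination of the
nodes, put
$$
\bq_i=\be\cos\theta_i+(\bn_i\times\be)\sin\theta_i,\qquad
c=\cos\theta_1\cos\theta_2+\cos\iota\sin\theta_1\sin\theta_2 .
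$$

Since $\be$ is orthogonal to $\bn$ and $\bLa$, it rotates about $\bn$ with angular
velocity $(\be,\dot\bLa)/(|\bLa|\sin\psi)$. Moreover,
$(\be,\bq_1\times\bq_2)=\sin\iota\sin\theta_1\sin\theta_2$. Therefore
\begin{equation}
\label{theta}
\dot\theta_i=\omega_i+\frac{\gamma\,(\bn,\bn_i)}{\omega_1\omega_2}\,F,\qquad
F=\frac{\sin\theta_1\sin\theta_2}{s^3}.
\end{equation}
We also need the scaled relative angular momentum $g=s(u_2-u_1)/\delta$. From
$su_2=(\bq_1,\bL_2)$ and $su_1=-(\bq_2,\bL_1)$ we obtain
\begin{equation}
\label{g}
\delta g=\sin\iota\,(\omega_1\sin\theta_2-\omega_2\sin\theta_1).
\end{equation}

{\bf Resonances.} For $|\bLa|=k$ the frequencies $\omega_i$ are equal to
$$
\bar\omega_1=\sqrt{1-2\alpha k\cos\psi+\alpha^2k^2},\qquad
\bar\omega_2=\sqrt{1+2\beta k\cos\psi+\beta^2k^2}.
$$
Here $1/4<\bar\omega_1<2$ and $\beta k\sin\psi\leqslant\bar\omega_2\leqslant2k$.
The ratio $\Phi(\psi)=\bar\omega_2/\bar\omega_1$ satisfies
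\begin{equation}
\label{Phi}
\frac{\sin\psi}8\leqslant-\Phi'=
\sin\psi\left(\frac{\beta k}{\bar\omega_1\bar\omega_2}
+\frac{\alpha k\bar\omega_2}{\bar\omega_1^3}\right)\leqslant\const,
\end{equation}
$$
\Phi(0)=1+\frac k{1-\alpha k}\geqslant k+1,\qquad
\Phi(\pi)=\left|\frac k{1+\alpha k}-1\right|\leqslant k-\frac12 .
$$
Let $\zeta_a\leqslant k<\zeta_b$ be consecutive odd multiples of $1/5$, and define
$\psi_a$, $\psi_b$ by $\Phi(\psi_a)=\zeta_a$, $\Phi(\psi_b)=\zeta_b$. The numbers
$\Phi(\pi)$, $\zeta_a$, $\zeta_b$, $\Phi(0)$ are at least $1/10$ apart. By
(\ref{Phi}), the four angles $\pm\psi_a$, $\pm\psi_b$ are at least $3\Delta$ apart
on the circle, with an absolute constant $\Delta>0$.

We write $(\zeta,\psi_*)$ for either resonance. In lowest terms $\zeta=p_2/p_1$,
where $p_1$ and $p_2$ are odd, $p_1\leqslant5$, and $p_1\leqslant p_2\leqslant7k$.

{\bf The section.} Choose $0<g_1<g_0-1$ so that $2\arctan(1/g)$ runs through
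$[\Delta/2,\pi-\Delta/2]$ as $g$ runs through $[g_1,g_0-1]$. We shall choose, in
this order, a small $\mu<\Delta/10$, a large $M$, and a small $\delta$. Put
$$
d=\gamma/k^2=\delta/k,\qquad \Sigma=\{s=Md,\ c>0\}.
$$
On $\Sigma$ the vectors $\bn$ and $\bLa/k$ are tangent to the sphere at $\bq_1$ up
to $o(1)$. Let $\varphi\in(-\pi,\pi]$ be the oriented angle from the projection of
$\bn$ to that of $\bLa$. Then $|\varphi|=\psi+o(1)$, and $\sin\varphi$ has the sign
of $(\bq_1,\be)$. For $\varphi_*\in\{\pm\psi_a,\pm\psi_b\}$ put
$$
K(\varphi_*)=\Sigma\cap\{\dot r>0,\ |g|\leqslant g_0,\
|\varphi-\varphi_*|\leqslant\mu\},
$$
with sides $\varphi=\varphi_*\pm\mu$. On these sets $\dot r/k$ is close to $1$, so
they are compact and transversal to the flow. Crossing paths exist, since
$\varphi$ makes a full turn along the closed curve
$\Sigma\cap\{u_1=u_2,\ \dot r>0\}$.

{\bf Motion between encounters.} Take an orbit starting in $K(\pm\psi_*)$ with
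$\psi(0)=\psi_0$. From now on $\bar\omega_i=\bar\omega_i(\psi_0)$. Both bodies start
within $O(Md)$ of one node, and we count $\theta_1$, $\theta_2$ from that node. This
leaves (\ref{theta}) unchanged and may change the sign in (\ref{g}). Put
$$
E(t)=|\psi-\psi_0|+k|\theta_1-\bar\omega_1t|+|\theta_2-\bar\omega_2t| ,
$$
and consider the maximal time interval on which
\begin{equation}
\label{boot}
s\geqslant Md,\qquad \theta_2\leqslant p_2\pi+\pi/2,\qquad E\leqslant\mu .
\end{equation}

On it $\bigl||\bLa|-k\bigr|\leqslant2\delta/s\leqslant2k/M$. Hence $\omega_1$,
$\omega_2/k$ and $\sin\iota$ lie between positive constants. The distance from
$\bq_i$ to the orbital plane of the other body is at most $s$, so
\begin{equation}
\label{slow}
s\geqslant\sin\iota\,|\sin\theta_i|,\qquad F=O(1/s).
\end{equation}
By (\ref{theta}), $\dot\theta_2/k$ also lies between positive constants, and the
interval has length $O(1)$. From (\ref{Phi}) and (\ref{boot}),
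\begin{equation}
\label{line}
\theta_1=\theta_2/\zeta+O(\mu/k).
\end{equation}
Further, $\dot\psi=O(\delta/s^2)$ by (\ref{La}), and
$$
k|\omega_1-\bar\omega_1|+|\omega_2-\bar\omega_2|=O(|\psi-\psi_0|+\delta/s)
$$
because $\alpha k^2\leqslant1$. Integrating (\ref{theta}), we find
\begin{equation}
\label{E}
E(t)\leqslant\const\left(M\delta+\delta\int_0^t\frac{dt}{s^2}\right)
+\left|\gamma\int_0^t\chi F\,dt\right|,\qquad
\chi=\frac{k(\bn,\bn_1)}{\omega_1\omega_2}=O(1).
\end{equation}

Divide the time into the intervals $I_j=\{|\theta_2-j\pi|\leqslant\pi/2\}$,
$0\leqslant j\leqslant p_2$. For $0<j<p_2$ let $b_j$ be the distance from $jp_1$ to
$p_2\mathbb Z$. The $b_j$ are positive integers, and each value occurs at most
twice. Put $a_j=b_j/k$ for these $j$, and $a_0=a_{p_2}=Md$. For small $\mu$,
relations (\ref{boot})--(\ref{line}) give
\begin{equation}
\label{sj}
s\geqslant\const\,(|\theta_2-j\pi|+a_j)\quad\text{on }I_j .
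\end{equation}
Consequently
$$
\delta\int\frac{dt}{s^2}\leqslant\const\,\frac\delta k\sum_j\frac1{a_j}
\leqslant\const\left(\delta\ln2k+\frac1M\right).
$$

The last term of (\ref{E}) needs a cancellation, since $\gamma$ need not be small.
By (\ref{slow}) and (\ref{sj}), any part of $I_j$ contributes at most
$\const\,\delta\ln(2+1/a_j)$ to it. For $j=0$ and $j=p_2$ this is $o(1)$. Fix
$\xi>0$. The other intervals with $a_j\leqslant\xi$ together contribute at most
\begin{equation}
\label{xi}
\const\,w_0^{-2}\int_0^\xi\ln(2+1/x)\,dx .
\end{equation}

The remaining intervals form at most $p_1$ runs of consecutive indices, and on
them $s\geqslant\const\,\xi$. Write
$$
\gamma\chi F\,dt=\delta\,(k\chi/\dot\theta_2)\,F\,d\theta_2 .
$$
Over two adjacent intervals of a run, $\theta_1$, $\iota$ and $k\chi/\dot\theta_2$
vary by $O_\xi(1/k)$, by (\ref{La}) and (\ref{theta}). Here $O_\xi$ allows the
constant to depend on $\xi$. The function $F(\theta_1,\theta_2,\iota)$ changes sign
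under $\theta_2\to\theta_2+\pi$. So the two contributions cancel up to
$O_\xi(\delta/k)$.

There are $O(k)$ such pairs. Each run leaves at most two unpaired or incomplete
intervals, each contributing $O_\xi(\delta)$. The total over the runs is
therefore $O_\xi(\delta)$. Since (\ref{xi}) tends to zero with $\xi$, the last term
of (\ref{E}) is $o(1)$. We conclude that

\medskip\noindent
{\it on the interval (\ref{boot}) one has $E=O(1/M)+o(1)$. In particular, for
large $M$ and small $\delta$ this interval can end only at $s=Md$ or at
$\theta_2=p_2\pi+\pi/2$.}

\section{Close encounters and chaotic motions on the sphere}

By (\ref{vir}) and (\ref{La}), there is a small absolute constant $r_1$ such that on
the interval (\ref{boot})
\begin{equation}
\label{cv}
\frac{d^2}{dt^2}(-\cos r)=c|\bLa|^2-2s^2u_1u_2-\frac\gamma s\geqslant\frac{k^2}2
\qquad\text{when }r\leqslant r_1 .
\end{equation}
So after the start $r$ increases to $r_1$. This takes a time at least $\const/k$,
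and on the rest of $I_0$ we have $s\geqslant\const$ by (\ref{sj}). On $I_j$ with
$0<j<p_2$ we have $s\geqslant\const/k>Md$. Thus the orbit reaches the last
interval.

{\bf Arrival.} Put $x_i=\theta_i-p_i\pi$. As both $p_i$ are odd, the bodies now
approach the same node, opposite to the initial one. By the triangle
inequality, (\ref{line}) and (\ref{sj}),
$$
\const\,|x_2|\leqslant r\leqslant|x_1|+|x_2|\leqslant2|x_2|+O(\mu/k).
$$
For small $\mu$, inequality (\ref{cv}) holds throughout the window
$|x_2|\leqslant r_1/4$, and $r$ is smaller at its center than at its ends. So the
orbit enters the window with $\dot r<0$, and within it comes to $\Sigma$ or to a
pericenter. Stop it at the first of these events. The orbit then immediately
leaves the region $\{\dot r\leqslant0,\ s\geqslant Md\}$, so the stopping point is
continuous on $K(\pm\psi_*)$.

At the stopping point $r=O(\mu/k)$, and so $x_i=O(\mu/k)$. Up to a sign that is the
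same for the whole set of initial points, (\ref{g}) gives
$$
\begin{aligned}
\frac{\delta g}{\sin\iota}&=\bar\omega_2x_1-\bar\omega_1x_2+O(\mu^3+1/M)+o(1)\\
&=\pi p_1\bar\omega_1\bigl(\zeta-\Phi(\psi_0)\bigr)+O(\mu^3+1/M)+o(1).
\end{aligned}
$$
The second line uses the estimate of $E$. On the two sides
$\psi_0=\psi_*\pm\mu+o(1)$. By (\ref{Phi}), the leading term has opposite signs there
and modulus at least $\const\,\mu$. For small $\mu$, large $M$ and small $\delta$, the
final value of $g$ is therefore below $-g_0$ on one side and above $g_0$ on the
other.

If the orbit stops at a pericenter, then
$|\bLa|^2=(u_2-u_1)^2+2(1-c)u_1u_2$. This gives $|u_2-u_1|\geqslant k/2$ and
$|g|\geqslant M/2>g_0$. Hence every path crossing $K(\varphi_*)$ has a subpath that
arrives on $\Sigma$ with $\dot r<0$ and with $g$ running through $[-g_0,g_0]$. On
arrival $|\varphi+\varphi_*|\leqslant2\mu$, because $\psi$ has changed little and
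$(\bq_1,\be)$ has changed sign.

{\bf The encounter.} Put $\bx=(\bq_2-\bq_1)/d$ and $\tau=kt/d$. While $|\bx|$ stays
between positive constants,
$$
\bx''=-\frac{\bx}{|\bx|^3}+o(1),\qquad |\bx'|^2=1+\frac2{|\bx|}+o(1),\qquad
\frac{\bLa}k=\bq_1\times\bx'+o(1).
$$
On bounded intervals of $\tau$ the point $\bq_1$ moves by $o(1)$. So, uniformly for
$g_1\leqslant|g|\leqslant g_0-1$, the passage inside $\Sigma$ tends to the part
$|\bx|\leqslant M$ of a plane Kepler hyperbola with velocity $1$ at infinity and
angular momentum $g$. In particular, there is no collision, and the orbit
returns to $\Sigma$ transversally with $|g|\leqslant g_0$.

Along the whole hyperbola the velocity turns by $2\arctan(1/g)$, and the turn
outside $|\bx|\leqslant M$ tends to zero as $M\to\infty$. As $\bn$ is constant, the
outgoing angle satisfies
\begin{equation}
\label{out}
|\varphi+\varphi_*-2\arctan(1/g)|\leqslant3\mu\pmod{2\pi}.
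\end{equation}

Among the four angles $\pm\psi_a$, $\pm\psi_b$, at most one is closer than $\Delta$
to $-\varphi_*$, and at most one is closer than $\Delta$ to $\pi-\varphi_*$. Let
$\varphi'$ be any of the others. As $g$ runs through the appropriate one of the
intervals $\pm[g_1,g_0-1]$, the angle (\ref{out}) passes across
$[\varphi'-\mu,\varphi'+\mu]$, because $4\mu<\Delta/2$. So $K(\varphi')$ is a successor
of $K(\varphi_*)$, and there are at least two successors.

For the compact set $X$ of the criterion we take the points that stop with
$g_1\leqslant|g|\leqslant g_0-1$ and emerge from the encounter in one of the four
sets. Returning to the units $\gamma=1$, we obtain the second main result.

\medskip\noindent
{\it For every $w_0>0$ there is $h_0$, independent of $\alpha\in[0,1/2]$, such that
the two-body problem on $S^2$ has a horseshoe free of collisions on every level
with}
$$
w\geqslant w_0,\qquad h\geqslant h_0,\qquad 2\alpha h\leqslant w^2\leqslant2h .
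$$
{\it In particular, horseshoes exist}

\noindent 1$^\circ$ {\it for all masses, all $w$ above an absolute constant $w_1$,
and all $h\in[w^2/2,\,w^2]$;}

\noindent 2$^\circ$ {\it in the restricted problem, for every $w>0$ and all
sufficiently large $h$.}

\medskip
Case 2$^\circ$ is the regime of fixed $w$ and growing energy that Borisov and
Mamaev (2005) explored numerically. Bolotin's theorem also covers energies
below $w^2/2$ for small $\alpha$, which we have not considered.

\section{Absence of an analytic integral}

A real-analytic integral of an analytic three-dimensional flow is constant near
a hyperbolic periodic orbit that has a transversal homoclinic orbit (see Moser
1973). Let $J$ be a real-analytic integral on the manifold $C=w^2$, and suppose
that horseshoes exist for an interval of energies. Then $dJ\wedge dh$ vanishes on
an open part of each of these levels, and hence on a set of positive measure.

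The manifold $C=w^2$ is connected: for fixed $r$ it is an ellipsoid, a one-sheeted
hyperboloid or a cylinder in $(V,u_1,u_2)$, multiplied by the line of $\dot r$. So
$dJ\wedge dh\equiv0$. The same argument applies to $dJ\wedge dh\wedge dC$ in the
whole phase space of (\ref{eq}). By Sections 4 and 6,

\medskip\noindent
1$^\circ$ {\it for arbitrary masses, on $L^2$ and on $S^2$, every real-analytic
integral of the reduced two-body problem is functionally dependent on $h$
and~$C$;}

\noindent 2$^\circ$ {\it no real-analytic integral independent of $h$ exists even on
a single manifold $C=w^2$, for any $w>0$ on $L^2$ and any $w>w_1$ on $S^2$;}

\noindent 3$^\circ$ {\it the restricted problem on $L^2$ or $S^2$ has an additional
real-analytic integral if and only if the attracting center is at rest.}

\medskip
In 3$^\circ$, a center at rest gives the Kepler problem, which conserves the
angular momentum. The surfaces $S^2$ and $L^2$ are invariant in the spatial
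problems, so the chaotic motions found here occur on $S^3$ and $L^3$ as well.

Two cases of statement 2$^\circ$ remain open: $C\leqslant0$ on $L^2$, and a fixed
$w\leqslant w_1$ with comparable masses on $S^2$. The proofs give no numerical
values for $\eps_0$, $h_0$ or $w_1$.

\section*{References}
\small
\begin{description}
\setlength{\itemsep}{0pt}

\item[] Bolotin S. (2025) Chaotic dynamics for the two body problem on a sphere.
arXiv:2511.19178.

\item[] Bolotin S.\,V., MacKay R.\,S. (2000) Periodic and chaotic trajectories of
the second species for the $n$-centre problem. {\it Celest. Mech. Dyn. Astron.}
77, 49--75.

\item[] Borisov A.\,V., Garc\'\i a-Naranjo L.\,C., Mamaev I.\,S., Montaldi J. (2018)
Reduction and relative equilibria for the two-body problem on spaces of
constant curvature. {\it Celest. Mech. Dyn. Astron.} 130; arXiv:1708.04610.

\item[] Borisov A.\,V., Mamaev I.\,S. (2005) The restricted two-body problem in
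constant curvature spaces. arXiv:nlin/0507056.

\item[] Borisov A.\,V., Mamaev I.\,S., Kilin A.\,A. (2004) Two-body problem on a
sphere. Reduction, stochasticity, periodic orbits. {\it Regul. Chaotic Dyn.} 9,
265--279.

\item[] Jackman C. (2020) Secular dynamics for curved two-body problems.
arXiv:2006.16903.

\item[] Katok A. (1980) Lyapunov exponents, entropy and periodic orbits for
diffeomorphisms. {\it Publ. Math. IH\'ES} 51, 137--173.

\item[] Kennedy J., Yorke J.\,A. (2001) Topological horseshoes. {\it Trans. Amer.
Math. Soc.} 353, 2513--2530.

\item[] Lian Z., Young L.-S. (2012) Lyapunov exponents, periodic orbits, and
horseshoes for semiflows on Hilbert spaces. {\it J. Amer. Math. Soc.} 25,
637--665.

\item[] Maciejewski A.\,J., Przybylska M. (2003) Non-integrability of restricted
two body problems in constant curvature spaces. {\it Regul. Chaotic Dyn.} 8,
413--430.

\item[] Moser J. (1973) {\it Stable and Random Motions in Dynamical Systems.}
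Princeton University Press.

\item[] Papini D., Zanolin F. (2004) Fixed points, periodic points, and
coin-tossing sequences for mappings defined on two-dimensional cells.
{\it Fixed Point Theory Appl.} 2004, 113--134.

\item[] Shchepetilov A.\,V. (2006) Nonintegrability of the two-body problem in
constant curvature spaces. arXiv:math/0601382.

\item[] Wa\.zewski T. (1947) Sur un principe topologique de l'examen de l'allure
asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires.
{\it Ann. Soc. Polon. Math.} 20, 279--313.

\item[] Ziglin S.\,L. (2001) On the nonintegrability of the restricted two-body
problem on a sphere. {\it Dokl. Phys.} 46, 570--571.

\end{description}

\end{document}
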